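\documentclass[11pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\tcbset{plainbox/.style={breakable,sharp corners,colback=white,colframe=black,boxrule=0.4pt}}
\tcolorboxenvironment{theorem}{plainbox}
\tcolorboxenvironment{proposition}{plainbox}
\tcolorboxenvironment{lemma}{plainbox}
\tcolorboxenvironment{fact}{plainbox}
\tcolorboxenvironment{definition}{plainbox}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
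\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Cubes in dense subsets of cubes]{Undistorted and bi-Lipschitz cubes in dense subsets of cubes: two conjectures of Karamanlis and Kravaris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geq2$ and $0<\delta\leq1/2$. Karamanlis--Kravaris asked for the least $N$ such that all subsets of the Hamming cube $Q_N$ of density $\delta$ contain a \textit{metric copy} of $Q_k$, and they made two conjectures. We prove the first and disprove the second.

For undistorted copies, we show that $N=O(k2^k\log(1/\delta)/\log k)$. This replaces a doubly exponential bound, and it is optimal up to a factor $O(k)$.

For $(1+\varepsilon)$-bi-Lipschitz copies, where the conjectured growth was $k^{1+o(1)}$, we show that $N=\Omega\bigl((k^2+k^{3/2}\log(1/\delta))/\log k\bigr)$, and the same holds for every fixed distortion. We also lower the upper bound to $N=O(\varepsilon^{-2}k^2(k+\log(1/\delta)))$.
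\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Many \textit{density theorems} of Ramsey theory say that one metric space appears inside all dense subsets of another. Szemer\'edi's theorem \cite{Sze} says this about paths, and the Frankl--R\"odl theorem \cite{FR} says it about pairs of points at a prescribed distance in the Hamming cube $Q_N=\{0,1\}^N$. Karamanlis--Kravaris \cite{KK} began the quantitative study of the case in which both spaces are Hamming cubes. The present paper is about their question:
\textbf{In which dimensions $N$ does density alone force a subset of $Q_N$ to contain a metric copy of $Q_k$?}

We keep the notation of \cite{KK}. The uniform probability measure on a cube is written $\mu$. Consider a map $f:Q_k\to Q_N$ and a number $D\geq1$.
\\-- The map is \underline{\textbf{$D$-bi-Lipschitz}} if, for some $r>0$,
\[
r\|\alpha-\beta\|_1\leq\|f(\alpha)-f(\beta)\|_1\leq Dr\|\alpha-\beta\|_1\qquad\text{for all }\alpha,\beta\in Q_k.
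\]
-- It is \underline{\textbf{undistorted with rescaling $r$}} if this holds with $D=1$.

The image of such a map is a \textbf{copy} of $Q_k$. Let \underline{\textbf{$\Emb(D,\delta,k)$}} be the least $N$ for which each $\Dcal\subset Q_N$ with $\mu(\Dcal)\geq\delta$ contains a $D$-bi-Lipschitz copy of $Q_k$. Define \underline{\textbf{$\Emb^{\leq R}(1,\delta,k)$}} in the same way, using undistorted copies with rescaling at most $R$. The main theorem of \cite{KK} gives, for $\varepsilon<1/4$ and $R\geq2$,\footnote{The constants implicit in $\lesssim$, $\gtrsim$, $O$ and $\Omega$ are universal. We state upper bounds for $\delta\leq1/2$. Some such restriction is necessary, since $\Emb\geq k$ while $\log(1/\delta)\to0$ as $\delta\to1$. For larger $\delta$ one can use the bound at $\delta=1/2$.}
\begin{gather*}
k+\log(1/\delta)\lesssim\Emb(1+\varepsilon,\delta,k)\lesssim\varepsilon^{-2}k^3\log(1/\delta),\\
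e^{\Omega(k)}\log(1/\delta)\lesssim\Emb(1,\delta,k)\leq\Emb^{\leq R}(1,\delta,k)\leq\exp\bigl(e^{O(k)}\log(1/\delta)\bigr),
\end{gather*}
together with a doubly exponential lower bound on $\Emb^{\leq R}$ for fixed $R$. Its authors conjectured that both displayed lower bounds are close to the truth: that $\Emb(1,\delta,k)\leq e^{O(k)}\log(1/\delta)$ \cite[Conjecture 10.1]{KK}, and that $\Emb(1+\varepsilon,\delta,k)=k^{1+o(1)}$ for fixed $\varepsilon$ and $\delta$ \cite[Conjecture 10.2]{KK}. We are not aware of any later progress on either. Our result is the following.

\begin{theorem}[Main theorem]\label{thm:main}
For all $k\geq2$, $0<\delta\leq1/2$, $0<\varepsilon\leq1$ and all even $R\geq2$,
\begin{equation}\label{eq:main1}
\frac{k^2+k^{3/2}\log(1/\delta)}{\log k}\lesssim\Emb(1+\varepsilon,\delta,k)\lesssim\frac{k^3+k^2\log(1/\delta)}{\varepsilon^2},
\end{equation}
\begin{equation}\label{eq:main2}
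\Emb(1,\delta,k)\leq26\,k\,\frac{2^k\log(1/\delta)}{\log k},
\end{equation}
\begin{equation}\label{eq:main3}
\Emb^{\leq R}(1,\delta,k)\leq Rk+\bigl\lceil16R\,\delta^{-2^k/R}\bigr\rceil.
\end{equation}
\end{theorem}

\textbf{Thus the first conjecture is true and the second is false.} For $\delta<1/2$, \cite[Theorem 5.3]{KK} states that
\[
\Emb(1,\delta,k)\geq\frac{2^k\log(1/\delta)}{100\log(k+1)}.
\]
So \eqref{eq:main2} is sharp up to a factor $O(k)$, uniformly in $\delta$, and in particular $\Emb(1,\delta,k)=(2+o(1))^k\log(1/\delta)$. Inequality \eqref{eq:main3} improves the bound $(8/\delta)^{2^k}$ of \cite[Theorem 3.4]{KK} for every $R$. The factor $1/R$ in its exponent also appears in the lower bound of \cite[Theorem 5.4]{KK}.

\subsection{Dense sets with no cubes of bounded distortion}

The second conjecture cannot be rescued by allowing a large distortion or a density close to $1$.

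\begin{theorem}[Lower bound for arbitrary distortion]\label{thm:anyD}
For all $D\geq1$, $k\geq2$ and $0<\delta\leq1-\frac1{2k}$,
\[
\Emb(D,\delta,k)\gtrsim\frac{k^2}{D^8\log k}+\frac{k^{3/2}\log(1/\delta)}{D^4\log k}.
\]
\end{theorem}

Indeed, for fixed $D$ one can delete a $1/(2N)$ fraction of $Q_N$ so that every remaining $D$-bi-Lipschitz cube has dimension at most a constant times $\sqrt{N\log N}$ (Theorem \ref{thm:ellipsoids}). Hamming balls behave very differently: by Benjamini--Cohen--Shinkar \cite{BCS}, a ball of density $1/2$ in $Q_N$ contains a copy of $Q_{N-1}$ of bounded distortion.

The best lower bound that we can extract from earlier work is linear in $k$. Mendel--Naor \cite{MN}, sharpening Bartal--Linial--Mendel--Naor \cite{BLMN}, proved that an $n$-point metric space has a subset of size $n^{1-\gamma}$ which embeds into an ultrametric with distortion $O(1/\gamma)$. Since $Q_k$ needs distortion at least $k$ in an ultrametric, this yields $\Emb(D,\delta,k)\gtrsim k\log(1/\delta)/D$.

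\subsection{Cubes in subsets of exponentially small density}

By \cite[Theorem 8.1]{KK}, for large $N$ a subset of $Q_N$ with more than $2^{(1-\gamma)N}$ points contains a cube of bounded distortion and dimension $\Omega(\gamma^{-1/2})$. We show that the exponent $1/2$ cannot be raised beyond $2/3$.

\begin{proposition}[Large subsets with only small cubes]\label{prop:gamma}
For every $D\geq1$ there is $C_D>0$ with the following property. For all $0<\gamma\leq1/2$ and $N\in\Nat$, some $\Dcal\subset Q_N$ with $|\Dcal|\geq2^{(1-\gamma)N}$ contains no $D$-bi-Lipschitz copy of $Q_k$ for any
\[
k\geq C_D\bigl(\gamma^{-1}\log(1/\gamma)\bigr)^{2/3}.
\]
\end{proposition}

This bears on the geometric application in \cite{KK}. Since $Q_k$ needs distortion $\sqrt k$ in a $\mathrm{CAT}(0)$ space, the cubes found there show that a set of size $2^{(1-\gamma)N}$ needs distortion $\Omega(\gamma^{-1/4})$ in such a space. For Hilbert space the stronger bound $\Omega(\gamma^{-1/2})$ is known \cite{BLMN}. By Proposition \ref{prop:gamma}, finding cubes of bounded distortion cannot give more than $\gamma^{-1/3}$, up to a logarithmic factor.

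\subsection{Paper organization}
Section \ref{sec:notation} collects notation and standard tools. The bounds \eqref{eq:main2} and \eqref{eq:main3} are proved in Section \ref{sec:undistorted}, and the upper bound in \eqref{eq:main1} in Section \ref{sec:upper}. Section \ref{sec:lower} proves Theorem \ref{thm:anyD}, the lower bound in \eqref{eq:main1}, and Proposition \ref{prop:gamma}. Section \ref{sec:questions} records what remains open.

\section{\textbf{Notation and standard tools}}\label{sec:notation}

As in \cite{KK}, $\log$ has base $2$ and $\ln$ has base $e$. We put $[n]=\{1,\dots,n\}$. Addition modulo $2$ is written $\oplus$, the indicator vector of $I$ is $\one_I$, the all-ones vector is $\one$, and $\bar x=\one-x$ is the antipode of $x$. We regard $Q_N$ as a subset of $\R^N$, so that
\[
\|x-y\|_1=\|x-y\|_2^2\qquad\text{for all }x,y\in Q_N.
\]
The symbol $\diam$ always means Euclidean diameter. We use four classical facts.

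\begin{fact}\label{fact:tools}
\textup{(a) (Bounded differences \cite{McD}.)} If $\varphi:Q_N\to\R$ is $1$-Lipschitz for the Hamming metric and $t\geq0$, then $\mu(\varphi\geq\E\varphi+t)$ and $\mu(\varphi\leq\E\varphi-t)$ are at most $e^{-2t^2/N}$.

\textup{(b) (Enflo's inequality \cite{Enf}.)} For $g:Q_k\to\R^N$ and uniformly random $\alpha\in Q_k$,
\[
\E\|g(\alpha)-g(\bar\alpha)\|_2^2\leq\sum_{i=1}^k\E\|g(\alpha)-g(\alpha\oplus\one_{\{i\}})\|_2^2.
\]

\textup{(c) (Chernoff bound for $\chi^2$.)} For a standard Gaussian vector $G\in\R^m$ and $0<\eta\leq1$,
\[
\Prob\bigl(\bigl|\|G\|_2^2-m\bigr|>\eta m\bigr)\leq2e^{-m\eta^2/8}.
\]

\textup{(d) (Gaussian integration by parts.)} If $\Phi:\R^m\to\R^m$ is smooth and bounded, with bounded first derivatives, then $\E\langle G,\Phi(G)\rangle=\E\dive\Phi(G)$.
\end{fact}

\section{\textbf{Upper bound for undistorted copies of cubes}}\label{sec:undistorted}

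We add one direction at a time, and each time we pass to the intersection of two sections of the set. This is the scheme of \cite[Section 3]{KK}, and it goes back to Erd\H{o}s \cite{Erd}. In \cite{KK} the two sections lie at distance $2$, and a step at density $a$ needs about $1/a$ coordinates. We put them at a large even distance $r$. A step then needs only about $ra^{-2/r}$ available coordinates, and it uses up just $r$ of them.

The reason is that the distance-$r$ graph on $Q_n$ has only very small negative eigenvalues. Estimates of this kind, based on the location of the roots of Krawtchouk polynomials, are known; see Bri\"et--Buhrman--Leung--Piovesan--Speelman \cite[Lemma 3.7]{BBLPS} and Ning--Koolen--Zhang \cite{NKZ}. We include a proof of the version we need.

\begin{lemma}[The least eigenvalue]\label{lem:eigenvalue}
Let $2\leq r<n$ with $r$ even, let $S\subset[n]$, and let $I$ be a uniformly random $r$-element subset of $[n]$. Then
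\[
\E(-1)^{|S\cap I|}\geq-\lambda(n,r),\qquad\text{where }\lambda(n,r):=\Bigl(\frac{4r}{n-r}\Bigr)^{r/2}.
\]
\end{lemma}

\begin{proof}
We may assume $n>5r$, since otherwise $\lambda(n,r)\geq1$. Put $y_i=-1$ for $i\in S$ and $y_i=1$ for $i\notin S$. Let $E_j$ be the $j$-th elementary symmetric polynomial of $y_1,\dots,y_n$, and let $s=E_1$. Since $y_i^2=1$, we have $sE_j=(j+1)E_{j+1}+(n-j+1)E_{j-1}$. Hence $j!\,E_j=p_j(s)$, where
\[
p_0(t)=1,\qquad p_1(t)=t,\qquad p_{j+1}(t)=t\,p_j(t)-j(n-j+1)\,p_{j-1}(t).
\]
By this recurrence, $p_r$ is an even polynomial. It is also the characteristic polynomial of the symmetric tridiagonal $r\times r$ matrix with zero diagonal and off-diagonal entries $\sqrt{j(n-j+1)}$, $1\leq j<r$. The row sums of this matrix are at most $T:=2\sqrt{r(n-r+1)}$. Therefore
\[
p_r(t)=\prod_{i=1}^{r/2}(t^2-t_i^2)\qquad\text{with }0\leq t_i\leq T.
\]
If $|t|\geq T$, the product is non-negative. If $|t|<T$, each factor has absolute value at most $T^2$. So $p_r\geq-T^r$ on $\R$, and
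\[
\E(-1)^{|S\cap I|}=\frac{p_r(s)}{n(n-1)\cdots(n-r+1)}\geq-\frac{T^r}{(n-r+1)^r}\geq-\lambda(n,r).\qedhere
\]
\end{proof}

\begin{lemma}[Adding one direction]\label{lem:step}
Let $2\leq r<n$ with $r$ even.
\\\textbf{If} $\Dcal\subset Q_n$ has density $a$, \textbf{then} there are $I\subset[n]$ of size $r$ and $u\in\{0,1\}^I$ such that
\[
\Dcal':=\bigl\{y\in\{0,1\}^{[n]\setminus I}:(u,y)\in\Dcal\text{ and }(\bar u,y)\in\Dcal\bigr\}
\]
has density at least $a(a-\lambda(n,r))$.
\end{lemma}

\begin{proof}
Expand the indicator function of $\Dcal$ as $\sum_{S\subset[n]}c_S(-1)^{\sum_{i\in S}x_i}$. Then $c_\emptyset=a$ and $\sum_Sc_S^2=a$. For independent uniform $x$ and $I$, Lemma \ref{lem:eigenvalue} gives
\[
\Prob\bigl(x\in\Dcal\text{ and }x\oplus\one_I\in\Dcal\bigr)=\sum_Sc_S^2\,\E(-1)^{|S\cap I|}\geq a^2-\lambda(n,r)\,a.
\]
Conditioned on $I$ and on $u=x|_I$, the event on the left has probability $\mu(\Dcal')$. Some choice of $I$ and $u$ does at least as well as the average.
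\end{proof}

\begin{theorem}[Undistorted copies with any prescribed even rescaling]\label{thm:prescribed}
Let $k\geq2$, $0<\delta\leq1/2$, and let $r\geq2$ be even.
\\\textbf{If} $N\geq rk+16r\,\delta^{-2^k/r}$,
\\\textbf{then} every $\Dcal\subset Q_N$ with $\mu(\Dcal)\geq\delta$ contains an undistorted copy of $Q_k$ with rescaling $r$.
\end{theorem}

\begin{proof}
\textbf{Step 1: The iteration.}
Start with $\Dcal_0=\Dcal$ and apply Lemma \ref{lem:step} $k$ times. This produces disjoint $r$-element sets $I_1,\dots,I_k\subset[N]$, strings $u_i\in\{0,1\}^{I_i}$, and sets $\Dcal_i=\Dcal_{i-1}'$ in cubes of dimension $N-ir$. For $0\leq i<k$,
\[
\lambda(N-ir,r)\leq\Bigl(\frac{4r}{N-kr}\Bigr)^{r/2}\leq\frac14\,\delta^{2^{k-1}}=:\lambda.
\]
So the densities $a_i=\mu(\Dcal_i)$ satisfy $a_0\geq\delta$ and $a_{i+1}\geq a_i(a_i-\lambda)$.

\textbf{Step 2: The last set is not empty.}
Define an increasing sequence by $\eta_0=0$ and $\eta_{i+1}=2\eta_i+\lambda\delta^{-2^i}$. Then $\eta_k=\lambda\sum_{i=0}^{k-1}T_i$, where $T_i=2^{k-1-i}\delta^{-2^i}$. The ratio $T_{i+1}/T_i=\delta^{-2^i}/2$ is at least $1$ for $i=0$ and at least $2$ for $i\geq1$. Hence $\eta_k\leq3\lambda T_{k-1}=3/4$.

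We claim that $a_i\geq b_i:=(1-\eta_i)\delta^{2^i}$ for $0\leq i\leq k$. This holds for $i=0$. Suppose it holds for some $i<k$. We have $b_i\geq\lambda$, and $t\mapsto t(t-\lambda)$ increases on $[\lambda,\infty)$. Therefore
\[
a_{i+1}\geq b_i(b_i-\lambda)=\delta^{2^{i+1}}(1-\eta_i)\bigl(1-\eta_i-\lambda\delta^{-2^i}\bigr)\geq b_{i+1}.
\]
In particular $a_k>0$.

\textbf{Step 3: The copy.}
Choose $y\in\Dcal_k$ and let $x=(u_1,\dots,u_k,y)\in Q_N$. By the definition of the sets $\Dcal_i$, each point
\[
f(\alpha):=x\oplus\alpha_1\one_{I_1}\oplus\dots\oplus\alpha_k\one_{I_k},\qquad\alpha\in Q_k,
\]
belongs to $\Dcal$. The $I_i$ are disjoint and have size $r$, so $f$ is undistorted with rescaling $r$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main2} and \eqref{eq:main3}]
For \eqref{eq:main3}, take $r=R$. For \eqref{eq:main2}, put $\rho=2^k\log(1/\delta)/\log k$, and let $r$ be the least even integer with $r\geq\rho$. Since $\rho\geq4$, we have $r\leq3\rho/2$. Moreover $\delta^{-2^k/r}\leq k$. So Theorem \ref{thm:prescribed} applies with $N=17kr\leq26k\rho$.
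\end{proof}

\section{\textbf{Upper bound for bi-Lipschitz copies of cubes}}\label{sec:upper}

Following \cite[Section 4]{KK}, we find a cube in a neighborhood of $\Dcal$ and then move its vertices into $\Dcal$. The saving comes from a choice of radius which pays for $\delta$ and for the $2^k$ vertices additively. A random translate of one fixed cube then lies in the neighborhood with positive probability.

\begin{theorem}
Let $k\in\Nat$, $0<\delta<1$ and $0<\varepsilon\leq1$. Then
\[
\Emb(1+\varepsilon,\delta,k)\leq k\bigl\lceil36\,\varepsilon^{-2}k\bigl(k+\ln(1/\delta)\bigr)\bigr\rceil.
\]
\end{theorem}

\begin{proof}
Put $L=\ln(1/\delta)$, $r=\lceil36\varepsilon^{-2}k(k+L)\rceil$ and $N=kr$. Let $\Dcal\subset Q_N$ have density at least $\delta$, and let $\varphi(x)$ be the Hamming distance from $x$ to $\Dcal$. Since $\varphi$ vanishes on $\Dcal$, the lower tail in Fact \ref{fact:tools}(a) gives $\E\varphi\leq\sqrt{NL/2}$. Also
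\[
\sqrt{NL/2}+\sqrt{Nk/2}\leq\sqrt{kr(k+L)}\leq\varepsilon r/6.
\]
The upper tail now gives $\mu(\varphi>\varepsilon r/6)\leq e^{-k}<2^{-k}$.

Split $[N]$ into blocks $I_1,\dots,I_k$ of size $r$. For uniformly random $x\in Q_N$, each point $X(\alpha)=x\oplus\alpha_1\one_{I_1}\oplus\dots\oplus\alpha_k\one_{I_k}$ is uniformly distributed. By the union bound we can fix $x$ so that $\varphi(X(\alpha))\leq\varepsilon r/6$ for all $\alpha\in Q_k$. Let $f(\alpha)$ be a point of $\Dcal$ nearest to $X(\alpha)$. For $\alpha\neq\beta$, the distance $\|f(\alpha)-f(\beta)\|_1$ is within $\varepsilon r/3$ of $r\|\alpha-\beta\|_1$. So the distortion of $f$ is at most $(1+\varepsilon/3)/(1-\varepsilon/3)\leq1+\varepsilon$.
\end{proof}

\section{\textbf{Lower bounds for bi-Lipschitz copies of cubes}}\label{sec:lower}

The lower bounds in \cite[Section 5]{KK} count undistorted copies, which are rigid. For bi-Lipschitz copies we use a geometric obstruction instead. Here is an outline.

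If the edges of a copy have length at most $\ell$, then they are $\ell$-sparse vectors of $\R^N$. A random linear map $J$ into $\R^m$, with $m$ of order $\ell\log(N/\ell)$, nearly preserves the inner products of all such vectors. The diagonals of the copy are much less sparse, and $J$ may collapse some of them. We show that \underline{$J$ cannot collapse the whole copy}: its image has diameter at least of order $\sqrt{k\ell}$, and also at least of order $k\sqrt{\ell/m}$. Now $J$ sends almost all of $Q_N$ into a ball of radius $\sqrt N$, and comparing this with the second estimate gives the term $k^2/\log k$. Cutting $\R^m$ into small separated pieces and using the first estimate gives the term $k^{3/2}\log(1/\delta)/\log k$.

Throughout this section $D\geq1$, $k$ and $N$ are fixed, and
\[
\tau:=\frac1{32D},\qquad\ell_*:=\frac{N}{16\tau k},\qquad\Lambda:=\{1,2,4,8,\dots\}\cap[1,\ell_*].
\]

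\begin{definition}
Let $\ell\in\Nat$. A map $f:Q_k\to Q_N$ is a \textbf{cube at scale $\ell$} if, for all $\alpha,\beta\in Q_k$,
\[
\|f(\alpha)-f(\beta)\|_1\leq\ell\|\alpha-\beta\|_1\qquad\text{and}\qquad\|f(\alpha)-f(\bar\alpha)\|_1\geq16\tau k\ell.
\]
We write $V_\ell$ for the set of vectors in $\{-1,0,1\}^N$ with at most $\ell$ nonzero entries.
\end{definition}

\begin{fact}\label{fact:scale}
Every $D$-bi-Lipschitz map $f:Q_k\to Q_N$ is a cube at some scale $\ell\in\Lambda$.
\end{fact}

\begin{proof}
Let $r$ be as in the definition of a $D$-bi-Lipschitz map. Since $f$ is injective, $Dr\geq1$. Let $\ell$ be the power of two with $Dr\leq\ell<2Dr$. Then $f$ is $\ell$-Lipschitz, and $N\geq\|f(\alpha)-f(\bar\alpha)\|_1\geq kr\geq16\tau k\ell$.
\end{proof}

\subsection{The derivative of a cube (via the multilinear extension)}

Let $f$ be a cube at scale $\ell$. Let $U_1,\dots,U_k$ be independent and uniform on $(0,1)$. For $z\in[0,1]^k$, let $\xi(z)\in Q_k$ be the random vertex with $\xi_i(z)=1$ exactly when $U_i\leq z_i$. The \textbf{multilinear extension} of $f$ is the polynomial map
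\[
F:[0,1]^k\to\R^N,\qquad F(z):=\E f(\xi(z)).
\]
The partial derivative $\partial_iF(z)$ is an average of differences of $f$ along edges in direction $i$. Hence
\begin{equation}\label{eq:sparse}
F(z)\in\conv f(Q_k),\qquad\partial_iF(z)\in\conv V_\ell,\qquad\|\partial_iF(z)\|_2^2\leq\ell.
\end{equation}

We show that the derivative of $F$ is large at some interior point, and that it varies slowly near that point. The second statement is in the spirit of Austin's junta approximation of Lipschitz maps between Hamming cubes \cite{Aus}, which is related to Friedgut's theorem \cite{Fri}; for our purposes a direct coupling is enough. Biased product measures were also used by Eskenazis \cite{Esk} to study maps from cubes into spaces of low dimension.

\begin{lemma}[The derivative is large somewhere]\label{lem:large}
There is $z\in[\tau,1-\tau]^k$ such that $\sum_{i=1}^k\|\partial_iF(z)\|_2^2\geq4\tau k\ell$.
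\end{lemma}

\begin{proof}
For $\alpha\in Q_k$ put $z^\alpha=\tau\one+(1-2\tau)\alpha$ and $g(\alpha)=F(z^\alpha)$. The vertex $\xi(z^\alpha)$ differs from $\alpha$ in $\tau k$ coordinates on average. By Jensen's inequality,
\[
\|g(\alpha)-f(\alpha)\|_2^2\leq\E\|f(\xi(z^\alpha))-f(\alpha)\|_2^2=\E\|f(\xi(z^\alpha))-f(\alpha)\|_1\leq\tau k\ell.
\]
Since $\|f(\alpha)-f(\bar\alpha)\|_2\geq4\sqrt{\tau k\ell}$, it follows that $\|g(\alpha)-g(\bar\alpha)\|_2\geq2\sqrt{\tau k\ell}$ for every $\alpha$. As $F$ is affine in each variable, $g(\alpha)-g(\alpha\oplus\one_{\{i\}})=\pm(1-2\tau)\partial_iF(z^\alpha)$. By Enflo's inequality, the average of $\sum_i\|\partial_iF(z^\alpha)\|_2^2$ over $\alpha$ is at least $4\tau k\ell$.
\end{proof}

\begin{lemma}[The derivative varies slowly]\label{lem:slow}
For all $z\in[\tau,1-\tau]^k$ and $z'\in[0,1]^k$,
\[
\sum_{i=1}^k\|\partial_iF(z)-\partial_iF(z')\|_2^2\leq\frac{6\ell}{\tau}\,\|z-z'\|_1.
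\]
\end{lemma}

\begin{proof}
Put $\sigma_i=\sqrt{z_i(1-z_i)}$, so that $\sigma_i^2\geq\tau/2$. The random variables $\chi_i=(\xi_i(z)-z_i)/\sigma_i$ are orthonormal and have mean zero. By multilinearity,
\[
\E\bigl[f(\xi(z'))\mid U_i\bigr]=F(z')+(\xi_i(z')-z_i')\,\partial_iF(z').
\]
Since $\chi_i$ is a function of $U_i$, we get
\begin{equation}\label{eq:coefficient}
\E\bigl[\chi_i\,f(\xi(z'))\bigr]=\sigma_i\theta_i\,\partial_iF(z'),\qquad\text{where }\theta_i=\frac{\min\{z_i,z_i'\}-z_iz_i'}{z_i(1-z_i)}.
\end{equation}
Here $\theta_i=z_i'/z_i$ if $z_i'\leq z_i$, and $\theta_i=(1-z_i')/(1-z_i)$ otherwise. In both cases $0\leq1-\theta_i\leq\min\{1,|z_i-z_i'|/\tau\}$. So \eqref{eq:sparse} gives
\begin{equation}\label{eq:theta}
\sum_{i=1}^k\|(1-\theta_i)\,\partial_iF(z')\|_2^2\leq\frac\ell\tau\,\|z-z'\|_1.
\end{equation}
Now apply Bessel's inequality to each coordinate of $f(\xi(z))-f(\xi(z'))$. Using \eqref{eq:coefficient} for $z'$, and also with $z$ in place of $z'$, we find
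\[
\frac\tau2\sum_{i=1}^k\|\partial_iF(z)-\theta_i\,\partial_iF(z')\|_2^2\leq\E\|f(\xi(z))-f(\xi(z'))\|_2^2\leq\ell\,\E\|\xi(z)-\xi(z')\|_1=\ell\|z-z'\|_1.
\]
Combining this with \eqref{eq:theta} by the triangle inequality proves the lemma, because $(\sqrt2+1)^2<6$.
\end{proof}

\subsection{Cubes remain wide after dimension reduction}

Call a linear map $J:\R^N\to\R^m$ \textbf{$\ell$-faithful} if
\begin{equation}\label{eq:faithful}
|\langle Ju,Jv\rangle-\langle u,v\rangle|\leq\tau\ell/2\qquad\text{for all }u,v\in V_\ell.
\end{equation}
By bilinearity, \eqref{eq:faithful} then holds for all $u,v\in\conv V_\ell$. In particular $\|Jv\|_2\leq\sqrt{2\ell}$ for $v\in\conv V_\ell$. Both of our constructions rest on the next proposition.

\begin{proposition}[Faithful maps do not collapse cubes]\label{prop:wide}
\textbf{If} $f:Q_k\to Q_N$ is a cube at scale $\ell$ and $J:\R^N\to\R^m$ is $\ell$-faithful, \textbf{then}
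\[
\diam J(f(Q_k))\geq\max\Bigl\{\tau\sqrt{k\ell},\ \frac{\tau^3}{9}\,k\sqrt{\frac\ell m}\Bigr\}.
\]
\end{proposition}

\begin{proof}
Let $\Delta$ be this diameter; it is also the diameter of the convex hull of $J(f(Q_k))$. Take $z$ from Lemma \ref{lem:large}, and write
\[
v_i=\partial_iF(z),\qquad W=\sum_{i=1}^k\|v_i\|_2^2\geq4\tau k\ell.
\]

\textbf{Step 1: The first bound.}
We use Bessel's inequality, then \eqref{eq:coefficient} with $z'=z$, and then \eqref{eq:faithful}:
\[
\Delta^2\geq\E\|Jf(\xi(z))-JF(z)\|_2^2\geq\sum_{i=1}^kz_i(1-z_i)\|Jv_i\|_2^2\geq\frac\tau2\Bigl(W-\frac{\tau k\ell}2\Bigr)\geq\tau^2k\ell.
\]

\textbf{Step 2: Biasing the cube towards a Gaussian direction.}
Put $w_i=Jv_i/\sqrt{2\ell}$, so that $\|w_i\|_2\leq1$. For $y\in\R^m$ define $Z(y)\in[0,1]^k$ and $\Phi(y)\in\R^m$ by
\[
Z_i(y)=z_i+\tau\sin\Bigl(\frac\tau6\langle w_i,y\rangle\Bigr),\qquad\Phi(y)=JF(Z(y))-JF(z).
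\]
The map $\Phi$ is smooth with bounded first derivatives, and $\|\Phi(y)\|_2\leq\Delta$ by \eqref{eq:sparse}. Let $G$ be a standard Gaussian vector in $\R^m$; from now on, expectations are over $G$. By Fact \ref{fact:tools}(d),
\begin{equation}\label{eq:parts}
\E\dive\Phi(G)=\E\langle G,\Phi(G)\rangle\leq\Delta\sqrt m.
\end{equation}
Write $v_i'=\partial_iF(Z(G))$ and $c_i=\cos\bigl(\frac\tau6\langle w_i,G\rangle\bigr)$. By the chain rule,
\begin{equation}\label{eq:divergence}
\dive\Phi(G)=\sum_{i=1}^k\langle\nabla Z_i(G),Jv_i'\rangle=\frac{\tau^2}{6\sqrt{2\ell}}\sum_{i=1}^kc_i\langle Jv_i,Jv_i'\rangle.
\end{equation}

\textbf{Step 3: The divergence is large.}
Since $|\sin t|\leq|t|$ and $\E|\langle w_i,G\rangle|\leq1$, we have $\E\|Z(G)-z\|_1\leq\tau^2k/6$. So Lemma \ref{lem:slow} gives
\[
\E\sum_{i=1}^k\|v_i-v_i'\|_2^2\leq\tau k\ell\leq W/4.
\]
By the Cauchy--Schwarz inequality,
\[
\E\sum_{i=1}^k\langle v_i,v_i'\rangle\geq W-\sqrt W\sqrt{W/4}=W/2\geq2\tau k\ell.
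\]
Both $v_i$ and $v_i'$ lie in $\conv V_\ell$. Hence $|\langle v_i,v_i'\rangle|\leq\ell$, and by \eqref{eq:faithful},
\[
c_i\langle Jv_i,Jv_i'\rangle\geq\langle v_i,v_i'\rangle-(1-c_i)\ell-\tau\ell/2.
\]
Finally $\E(1-c_i)\leq\tau^2/72$, because $1-\cos t\leq t^2/2$. Altogether,
\[
\E\sum_{i=1}^kc_i\langle Jv_i,Jv_i'\rangle\geq\Bigl(2\tau-\frac{\tau^2}{72}-\frac\tau2\Bigr)k\ell\geq\tau k\ell.
\]
With \eqref{eq:parts} and \eqref{eq:divergence} this gives $\Delta\sqrt m\geq\tau^3k\sqrt\ell/(6\sqrt2)$, and $6\sqrt2<9$.
\end{proof}

Faithful maps are supplied by the Johnson--Lindenstrauss argument \cite{JL}, applied to sparse vectors as in the proof of the restricted isometry property by Baraniuk--Davenport--DeVore--Wakin \cite{BDDW}. Put
\[
h(t):=t\ln(2eN/t).
\]
This function is positive and increasing on $(0,N]$.

\begin{lemma}[Existence of faithful maps]\label{lem:JL}
For each $\ell\in[N]$ there is an $\ell$-faithful map $J_\ell:\R^N\to\R^{m_\ell}$, with $m_\ell\leq97\tau^{-2}h(\ell)$, such that
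\[
\mathcal B_\ell:=\bigl\{x\in Q_N:\|J_\ell(x-\tfrac12\one)\|_2^2\leq N/2\bigr\}
\]
has density at least $1-1/(2N^2)$.
\end{lemma}

\begin{proof}
Let $m=\lceil96\tau^{-2}h(\ell)\rceil$, and let $J$ be an $m\times N$ matrix of independent centered Gaussians of variance $1/m$. We have $|V_\ell|\leq2^\ell(eN/\ell)^\ell=e^{h(\ell)}$ and $h(\ell)\geq\ln(2eN)$. Apply Fact \ref{fact:tools}(c) with $\eta=\tau/2$ and take a union bound. Outside an event of probability at most $2e^{2h(\ell)}e^{-3h(\ell)}<1/2$,
\[
\bigl|\|Jw\|_2^2-\|w\|_2^2\bigr|\leq\tfrac\tau2\|w\|_2^2\qquad\text{for all }w\in V_\ell+V_\ell.
\]
Since $V_\ell=-V_\ell$, polarization then bounds the left side of \eqref{eq:faithful} by $\frac\tau8(\|u+v\|_2^2+\|u-v\|_2^2)\leq\tau\ell/2$.

Every $x\in Q_N$ has $\|x-\frac12\one\|_2^2=N/4$. By Fact \ref{fact:tools}(c) with $\eta=1$, the expected density of $Q_N\setminus\mathcal B_\ell$ is at most $2e^{-m/8}$. By Markov's inequality, with probability at least $1/2$ this density is at most $4e^{-m/8}\leq4(2eN)^{-12}\leq1/(2N^2)$. So some $J$ has both properties.
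\end{proof}

\subsection{Density close to one (via an intersection of ellipsoids)}

\begin{theorem}\label{thm:ellipsoids}
\textbf{If} $N\ln(2eN)\leq\tau^8k^2/16000$,
\\\textbf{then} some $\Dcal\subset Q_N$ with $\mu(\Dcal)\geq1-1/(2N)$ contains no $D$-bi-Lipschitz copy of $Q_k$.
\end{theorem}

\begin{proof}
The hypothesis forces $k\geq1/\tau$, so $\Lambda\subset[N]$. Let $\Dcal=\bigcap_{\ell=1}^N\mathcal B_\ell$, which has density at least $1-1/(2N)$. Suppose that $f:Q_k\to\Dcal$ is $D$-bi-Lipschitz. By Fact \ref{fact:scale}, it is a cube at some scale $\ell\in[N]$. Since $f(Q_k)\subset\mathcal B_\ell$, the set $J_\ell(f(Q_k))$ has diameter at most $\sqrt{2N}$. On the other hand $m_\ell\leq97\tau^{-2}\ell\ln(2eN)$, so Proposition \ref{prop:wide} gives
\[
\bigl(\diam J_\ell(f(Q_k))\bigr)^2\geq\frac{\tau^6k^2\ell}{81\,m_\ell}\geq\frac{\tau^8k^2}{7857\ln(2eN)}>2N.
\]
This is a contradiction.
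\end{proof}

\subsection{Small density (via random ball carving)}

The next lemma is the familiar random partition of Euclidean space into pieces of balls; see Charikar--Chekuri--Goel--Guha--Plotkin \cite{CCGGP}. The idea of keeping only the points which survive at every scale comes from Mendel--Naor \cite{MN}. We say that a set in $\R^m$ is \textbf{$s$-connected} if any two of its points are joined, inside the set, by a finite chain with steps of length at most $s$.

\begin{lemma}[Ball carving]\label{lem:carving}
Let $P\subset\R^m$ be finite and $0<s<b$. There is a random subset $P'\subset P$ which contains each given point of $P$ with probability $(1-s/b)^m$, and whose $s$-connected subsets all have diameter less than $2b$.
\end{lemma}

\begin{proof}
Choose independent uniform points $y_1,y_2,\dots$ in a ball containing the $b$-neighborhood of $P$. For $p\in P$, let $i(p)$ be the first index with $\|p-y_{i(p)}\|_2\leq b$; it exists almost surely. Put $p$ in $P'$ if $\|p-y_{i(p)}\|_2\leq b-s$. This has probability $(1-s/b)^m$, since $y_{i(p)}$ is uniform in the ball of radius $b$ about $p$.

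If $p,q\in P'$ and $\|p-q\|_2\leq s$, then $\|q-y_{i(p)}\|_2\leq b$, so $i(q)\leq i(p)$. By symmetry $i(p)=i(q)$. Thus an $s$-connected subset of $P'$ lies in a single ball of radius $b-s$.
\end{proof}

\begin{theorem}\label{thm:carving}
\textbf{If} $k\geq32\tau^{-2}$, \textbf{then} for every $N\in\Nat$ some $\Dcal\subset Q_N$ with
\[
\mu(\Dcal)\geq\exp\Bigl(-\frac{150\,N\ln k}{\tau^4k^{3/2}}\Bigr)
\]
contains no $D$-bi-Lipschitz copy of $Q_k$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Excluding one scale.}
Note that $\ell_*\leq N$. For $\ell\in\Lambda$, apply Lemma \ref{lem:carving} with
\[
P=J_\ell(Q_N),\qquad s=\sqrt{2\ell},\qquad b=\tfrac12\tau\sqrt{k\ell},
\]
and let $\Dcal_\ell=\{x\in Q_N:J_\ell x\in P'\}$. We have $s/b=2\sqrt2/(\tau\sqrt k)\leq1/2$, and $1-t\geq e^{-2t}$ on $[0,1/2]$. Hence
\begin{equation}\label{eq:survive}
\Prob(x\in\Dcal_\ell)\geq\exp\Bigl(-\frac{6m_\ell}{\tau\sqrt k}\Bigr)\geq\exp\Bigl(-\frac{582\,h(\ell)}{\tau^3\sqrt k}\Bigr)\qquad\text{for all }x\in Q_N.
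\end{equation}
Suppose that $f:Q_k\to\Dcal_\ell$ is a cube at scale $\ell$. Its differences along edges lie in $V_\ell$, so $J_\ell(f(Q_k))$ is an $s$-connected subset of $P'$. Its diameter is therefore less than $\tau\sqrt{k\ell}$, which contradicts Proposition \ref{prop:wide}.

\textbf{Step 2: Excluding all scales.}
Choose the sets $\Dcal_\ell$ independently, and let $\Dcal=\bigcap_{\ell\in\Lambda}\Dcal_\ell$, with $\Dcal=Q_N$ if $\Lambda$ is empty. By Step 1 and Fact \ref{fact:scale}, $\Dcal$ contains no $D$-bi-Lipschitz copy of $Q_k$.

\textbf{Step 3: The density.}
Since $h$ is positive and increasing on $(0,N]$,
\[
\sum_{\ell\in\Lambda}h(\ell)\leq\sum_{j=0}^\infty h(2^{-j}\ell_*)=2\ell_*\ln\frac{4eN}{\ell_*}\leq4\ell_*\ln k=\frac{N\ln k}{4\tau k}.
\]
Here we used $4eN/\ell_*=64e\tau k\leq2ek\leq k^2$. Multiplying the bounds \eqref{eq:survive} over $\ell\in\Lambda$ shows that $\E\mu(\Dcal)\geq\exp(-150\,\tau^{-4}k^{-3/2}N\ln k)$. Some outcome has at least this density.
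\end{proof}

\subsection{Proofs of the statements in the introduction}

\begin{proof}[Proof of Theorem \ref{thm:anyD}]
Let $N=\Emb(D,\delta,k)$. Then $N\geq k$, so $1-1/(2N)\geq\delta$. The hypothesis of Theorem \ref{thm:ellipsoids} must therefore fail, that is, $N\ln(2eN)\gtrsim k^2/D^8$. Either $N\geq k^2$ or $\ln(2eN)\lesssim\log k$. In both cases $N\gtrsim k^2/(D^8\log k)$.

If $k\geq32\tau^{-2}$, the set in Theorem \ref{thm:carving} must have density less than $\delta$. This gives $N\gtrsim k^{3/2}\log(1/\delta)/(D^4\log k)$. If $k<32\tau^{-2}$, then $k^{3/2}\lesssim D^3$, and the same bound follows from $N>\log(1/\delta)$. The latter holds because a single point contains no copy of $Q_k$.
\end{proof}

Taking $D=1+\varepsilon\leq2$ gives the lower bound in \eqref{eq:main1}, and this completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:gamma}]
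Let $k_0=\lceil C_D(\gamma^{-1}\log(1/\gamma))^{2/3}\rceil$. If $C_D$ is large enough, then $k_0\geq32\tau^{-2}$ and $150\,\tau^{-4}k_0^{-3/2}\ln k_0\leq\gamma\ln2$ for all $0<\gamma\leq1/2$. Theorem \ref{thm:carving} gives a set of size at least $2^{(1-\gamma)N}$ with no $D$-bi-Lipschitz copy of $Q_{k_0}$. A copy of a larger cube would contain such a copy.
\end{proof}

\section{\textbf{Questions for further study}}\label{sec:questions}

\begin{question}[The bi-Lipschitz exponent]
For fixed $\varepsilon$ and $\delta$, the growth of $\Emb(1+\varepsilon,\delta,k)$ now lies between $k^2/\log k$ and $k^3$. Is it $k^{2+o(1)}$?
\end{question}

\begin{question}[Very small densities]
For fixed $\varepsilon$ and $\log(1/\delta)\geq k$, the ratio $\Emb(1+\varepsilon,\delta,k)/\log(1/\delta)$ lies between constant multiples of $k^{3/2}/\log k$ and $k^2$. What is the correct power of $k$? Any power below $2$ would improve the $\mathrm{CAT}(0)$ estimate of \cite{KK}.
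\end{question}

\begin{question}[The remaining factor for undistorted copies]
Can the factor $k$ between \eqref{eq:main2} and the lower bound of \cite{KK} be removed? A similar factor separates the known exponents in the $k$-dimensional Erd\H{o}s box problem for large $k$; see \cite{Erd,CPZ}, and \cite{Men} for recent work on $k=3$.
\end{question}

\end{document}
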